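# The sharp mass–energy–momentum threshold for the quadratic NLS system in ℝ⁵

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inui and Nishimura proved scattering below the ground state for the five-dimensional quadratic NLS system, without mass resonance or radial symmetry. We replace their threshold by a momentum-dependent one, which is strictly larger whenever the momentum is nonzero. Below it we prove a dichotomy between scattering and blow-up or grow-up, with no symmetry assumption. We identify the new threshold in terms of travelling waves and show that it is optimal. We also treat the equality case of the Inui–Nishimura condition.

## 1. Introduction

Fix $\kappa>0$ and consider
$$i\partial_tu+\Delta u=v\bar u,\qquad i\partial_tv+\kappa\Delta v=u^2,\qquad w=(u,v)\in\mathcal H:=H^1(\mathbb R^5;\mathbb C^2).$$
Put
$$\rho=|u|^2+|v|^2,\qquad \mathbf p=\operatorname{Im}(\bar u\nabla u+\tfrac12\bar v\nabla v),\qquad \mathbf j=\operatorname{Im}(\bar u\nabla u+\kappa\bar v\nabla v),$$
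$$L=\|\nabla u\|_2^2+\tfrac\kappa2\|\nabla v\|_2^2,\qquad N=\operatorname{Re}\int\bar vu^2,\qquad K=L+\tfrac54N.$$
The mass $M=\int\rho$, momentum $P=\int\mathbf p$ and energy $E=L+N$ are conserved. A solution *scatters* if it is asymptotic in $\mathcal H$ to a solution of the linear system. A *ground state* is a minimiser of $E+M$ on $\{f\ne0:K(f)=0\}$. Fix a real ground state $Q$ [HOT] and set
$$\Theta_0=M(Q)E(Q),\qquad \sigma=\min\{1,2\kappa\},\qquad\bar\sigma=\max\{1,2\kappa\}.$$

### Previous results

Scattering under the condition
$$ME<\Theta_0,\qquad K\ge0\tag{1.1}$$
was proved for $\kappa=1/2$ by Hamano [Ha] (see also [MX]), for radial data by Hamano–Inui–Nishimura [HIN], and for $\kappa$ near $1/2$ by Wang–Yang [WY]. Inui–Nishimura [IN] proved it for all $\kappa$ and all data satisfying (1.1). This is the best scattering result I know of; I could not search the literature for later work.

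For $\kappa\neq1/2$, the blow-up results I know assume radial [IKN] or cylindrical [DF] symmetry. Fukaya–Hayashi–Inui [FHI] constructed travelling waves and used them to obtain global existence results.

### New results

For a unit vector $e$ let
$$L_e=\|\partial_eu\|_2^2+\tfrac\kappa2\|\partial_ev\|_2^2,\qquad L_e^\perp=L-L_e,\qquad P_e=e\cdot P,$$
and let $K_e=L_e^\perp+N=E-L_e$ be the transverse virial functional of [IN]. For $p\in\mathbb R$ define
$$\Theta(p)=\inf\{M(f)E(f):\ f\neq0,\ K_e(f)=0,\ P_e(f)=p\},\qquad\theta=\sqrt\Theta.\tag{1.2}$$
This is independent of $e$ by rotation, and even in $p$ by conjugation. Call $e$ *adapted* to $f$ if $P(f)=|P(f)|e$.

**Theorem 1 (dichotomy).** Let $0\ne f\in\mathcal H$ satisfy $ME<\Theta(|P|)$, let $e$ be adapted to $f$, and let $w$ be the solution with data $f$. By (1.2), $K_e(f)\neq0$.

**(a)** If $K_e(f)>0$, then $w$ is global and scatters in both time directions. Moreover,
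$$\|w\|_{L^6(\mathbb R;L^3)}\le C(\kappa,A,\delta)$$
whenever $M+E\le A$ and $E\le\Theta(|P|)/M-\delta$ with $\delta>0$.

**(b)** If $K_e(f)<0$, then in each time direction $w$ either blows up in finite time or is unbounded in $\mathcal H$.

A *travelling wave* with profile $0\neq\Phi\in\mathcal H$ is a solution $(e^{i\omega t}\Phi_1(x-ct),e^{2i\omega t}\Phi_2(x-ct))$ with $\omega\in\mathbb R$ and $c\in\mathbb R^5$.

**Theorem 2 (size and optimality of the threshold).**

**(a)** The function $\theta$ is $\sqrt\sigma$-Lipschitz and strictly increasing on $[0,\infty)$, and
$$\Theta_0+\sigma p^2\le\Theta(p)\le\Theta_0+\bar\sigma p^2.\tag{1.3}$$
If $\kappa\ne1/2$, the first inequality is strict for $p\neq0$, and $\theta(p)\ge\sqrt\sigma|p|+\beta$ for some $\beta=\beta(\kappa)>0$.

**(b)** With the minimum taken over all travelling wave profiles,
$$\theta(p)=\min_\Phi\Big\{\sqrt{M(\Phi)E(\Phi)}+\sqrt\sigma\,|pe-P(\Phi)|\Big\}.$$
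If $\bar\sigma|2\kappa-1|p^2\le\sigma\Theta_0$, there is a travelling wave with $P=pe$, $K_e=0$ and $ME=\Theta(p)$.

**(c)** For every $p\geq 0$ there are data with $M=1$, $P=pe$, $K_e>0$ and $E\to\Theta(p)$ whose solutions have $L^6_tL^3_x$ norms tending to infinity. Thus Theorem 1(a), with its uniform bound, fails if $\Theta$ is increased at any point.

By (b), $\Theta(p)$ is the lowest value of $ME$ that can be approached by one travelling wave plus free radiation with total momentum $pe$. The following explicit criterion already contains (1.1), because $K\ge0$ means $L\le5E$, and $L(Q)=5E(Q)$.

**Corollary 3.** The solution is global and scatters in both directions if
$$ME-\sigma|P|^2<M(Q)E(Q),\qquad ML-\sigma|P|^2\le M(Q)L(Q).$$
If $\kappa\ne1/2$ and $P\ne0$, equality is also allowed in the first condition.

**Theorem 4 (equality in (1.1)).** Let $ME=\Theta_0$ and $K(f)\ge0$, and rescale so that $M=E$. Then $w$ is global, and exactly one of the following holds.

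1. $w$ scatters in both directions. This is always the case if $P\ne0$.
2. $f$ is a ground state and $w$ is its standing wave.
3. $w$ scatters in one direction. In the other, for some ground state $\Phi$ and constants $c,C>0$,
$$\|w(t)-(e^{it}\Phi_1,e^{2it}\Phi_2)\|_{\mathcal H}\le Ce^{-c|t|}.$$

Case 3 occurs for every $\kappa$.

For $\kappa=1/2$ we have $\Theta(p)=\Theta_0+p^2$, and Theorem 1 reduces to the known zero-momentum case by a Galilean transformation. For $\kappa\ne1/2$ there is no such reduction. I do not claim finite-time blow-up in Theorem 1(b), or a classification on the level $ME=\Theta(|P|)$ when $P\neq0$.

**Credit for the methods.** The virial identity orthogonal to the momentum is due to Pausader [Pa]. Its combination with transverse scaling is due to [IN]. The minimal-counterexample scheme is that of Kenig–Merle [KM], used for grow-up by Holmer–Roudenko [HR]. Section 7 follows the outline of Duyckaerts–Roudenko [DR], but replaces their spectral analysis by a discriminant argument in the spirit of Banica [Ba]. It therefore needs neither uniqueness nor nondegeneracy of ground states. The main new ingredients are Lemmas 7 and 8, which substitute for Galilean invariance.

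## 2. Standard tools

Primes on functionals denote real Fréchet derivatives. We use the $H^1$ local theory of [HOT]: existence for a time depending only on the norm, continuous dependence, and the conservation laws. The equation is invariant under $w\mapsto\bar w(-t)$. The scaling $f\mapsto\lambda^2f(\lambda\cdot)$ preserves $ME$, $ML$, $ML_e$, $P$, the signs of $K$ and $K_e$, and the $L^6_tL^3_x$ norm of the solution.

For any orthonormal basis $(e_j)$,
$$4K=5E-L=\sum_{j=1}^5K_{e_j}.\tag{2.1}$$
The ground state solves $E'+M'=0$. Together with $K(Q)=0$, this gives $M(Q)=E(Q)=:m_0$ and $L(Q)=5m_0$. By scaling, its minimising property is equivalent to the sharp inequality
$$|N|\le\tfrac45L\,\big(ML/(5\Theta_0)\big)^{1/4}.\tag{2.2}$$

Solutions satisfy $\partial_t\rho=-2\operatorname{div}\mathbf j$. If a smooth vector field $a$ is bounded together with its derivatives, then $\frac d{dt}\int a\cdot\mathbf p=\mathcal V_a(w)$ (see [IN, Appendix A]), where
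$$\begin{aligned}\mathcal V_a={}&2\sum_{j,k}\int\partial_ja_k\operatorname{Re}\big(\partial_j\bar u\,\partial_ku+\tfrac\kappa2\partial_j\bar v\,\partial_kv\big)\\&-\tfrac12\int(\Delta\operatorname{div}a)\big(|u|^2+\tfrac\kappa2|v|^2\big)+\tfrac12\int(\operatorname{div}a)\operatorname{Re}(\bar vu^2).\end{aligned}$$
Note that $\mathcal V_x=2K$, and $\mathcal V_{\Pi x}=2K_e$ if $\Pi$ is the orthogonal projection onto $e^\perp$.

For bounded sequences $f_n$ in $\mathcal H$ we use three standard facts (Brezis–Lieb, Lieb, Lions, Gérard; see [HK]).

- **(F1)** If $f_n\rightharpoonup\psi$, each $F\in\{M,P,L,L_e,N\}$ satisfies $F(f_n)=F(\psi)+F(f_n-\psi)+o(1)$.
- **(F2)** If $\inf_n\|f_n\|_3>0$, a subsequence of translates has a nonzero weak limit.
- **(F3)** Along a subsequence, $f_n=\sum_{j\le J}\psi^j(\cdot-x_n^j)+r_n^J$, where $f_n(\cdot+x^j_n)\rightharpoonup\psi^j$ and $\lim_J\limsup_n\|r_n^J\|_3=0$. For each $J$, the functionals in (F1) decouple as $n\to\infty$.

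Write $S(I)=L^6(I;L^3)$.

**Lemma 5.**

**(a)** If $w$ has finite $S$ norm on its forward lifespan, it is forward global and scatters. Its $\mathcal H$ norm is then bounded in terms of that $S$ norm and $\|w(0)\|_{\mathcal H}$.

**(b)** For each $B$ there is $\eta>0$ such that $\sup_I\|w\|_{\mathcal H}\le B$ and $\sup_I\|w\|_3\le\eta$ imply $\|w\|_{S(I)}\le1$.

**(c)** Let $w_n$ be solutions on $I\ni0$ with $\sup_I\|w_n\|_{\mathcal H}\le B$ and $w_n(0)\rightharpoonup\psi$. Then the solution $\Psi$ with data $\psi$ exists on $I$, and $w_n(t)\rightharpoonup\Psi(t)$ for each $t\in I$.

**(d)** Let $w_n,\Psi,R_n$ be solutions on $I\ni0$ with $w_n(0)=\Psi(0)+R_n(0)$ and $R_n(0)\rightharpoonup0$. Suppose $\Psi\in S(I)$ and $R_n$ is bounded in $S(I)\cap L^\infty(I;\mathcal H)$. Then $\limsup_n\|w_n\|_{S(I)}<\infty$. The assumptions on $R_n$ hold for large $n$ if $R_n(0)\to0$ in $\mathcal H$.

*Proof.* Let $Z=L^{12/5}_tW^{1,3}_x$. The Strichartz and Hölder inequalities give
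$$\|w\|_{Z\cap L^\infty\mathcal H}\lesssim\|w(t_0)\|_{\mathcal H}+\|w\|_S\|w\|_Z,\qquad\|w\|_S\le\|w\|_{L^\infty L^3}^{3/5}\|w\|_Z^{2/5}.$$
Subdividing the time interval gives (a). A continuity argument gives (b), and also the small-data statement at the end of (d).

(c) The derivatives $\partial_tw_n$ are bounded in $H^{-1}$. By Arzelà–Ascoli and Rellich, every subsequence has a further subsequence converging weakly at each time to a solution in $L^\infty(I;\mathcal H)$. Such solutions are unique, because the linear flow maps $L^{3/2}$ to $L^3$ with the locally integrable bound $C|t|^{-5/6}$.

(d) By (c) and Rellich, $\||\Psi(t)||R_n(t)|\|_{3/2}\to0$ for each $t$. Dominated convergence on compact time intervals, and Hölder's inequality outside them, give
$$\epsilon_n:=\||\Psi||R_n|\|_{L^3(I;L^{3/2})}\to0.$$
Put $d_n=w_n-\Psi-R_n$. The dispersive bound and the Hardy–Littlewood–Sobolev inequality give, on every $[0,T]\subset I$,
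$$\|d_n\|_S\lesssim\epsilon_n+\|d_n\|_S^2+\||\Psi+R_n||d_n|\|_{L^3L^{3/2}}.$$
Split $I$ into a bounded number of intervals on which $\|\Psi+R_n\|_S$ is small. Induction over these intervals and a continuity argument give $\|d_n\|_S\to0$. Negative times are treated in the same way. ∎

An orbit is *compact* if every sequence in it has a subsequence that converges after translations.

**Lemma 6.** Let $w$ be a solution bounded in $\mathcal H$ on $\mathbb R$, with $\|w\|_{S([0,\infty))}=\infty$. Suppose that whenever $w(t_n,\cdot+x_n)$ converges weakly to a nonzero limit, it converges strongly. Then the forward orbit is compact in $\mathcal H$.

*Proof.* By (F2), it suffices to exclude a sequence $t_n\to\infty$ with $\|w(t_n)\|_3\to0$. Given such a sequence, Lemma 5(b) provides a first time $s_n>t_n$ with $\|w(s_n)\|_3=\eta$. Along a subsequence, $w(s_n,\cdot+x_n)\to\psi\ne0$. Let $\Psi$ be the solution with data $\psi$, which is global by Lemma 5(c).

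We have $s_n-t_n\to\infty$, since otherwise continuous dependence would make $\Psi$ vanish at some time. Hence $\|\Psi(t)\|_3\le\eta$ for all $t\le0$, and $\Psi\in S((-\infty,0])$. By Lemma 5(d), $\|w\|_{S((-\infty,s_n])}$ stays bounded. This is a contradiction. ∎

## 3. The threshold function

In this section $e=e_1$ and $x=(x_1,x')$. The transverse scaling $f^\lambda=\lambda^2f(x_1,\lambda x')$ preserves $M,P_e,L_e$ and multiplies $L_e^\perp$ and $N$ by $\lambda^2$. On the open set $\{N<0\}$ define
$$\alpha=L_e^\perp/|N|,\qquad W=\alpha^2\sqrt{ML_e},\qquad\pi=\alpha^2P_e.$$
Both $W$ and $\pi$ are invariant under $f\mapsto\lambda_0f(\lambda_1x_1,\lambda_2x')$ for $\lambda_i>0$. Since $K_e(\alpha f)=0$,
$$\theta(p)=\inf\{W(f):N(f)<0,\ \pi(f)=p\}.\tag{3.1}$$
Applying (2.2) to $f^\lambda$ with $\lambda^2L^\perp_e=4L_e$ gives $W^2\ge\Theta_0$.

**Proof of (1.3).** Let $f^\sharp=(|u|,-|v|)$ and $D_e=L_e(f)-L_e(f^\sharp)$. Where $u\ne0$,
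$$|\partial_eu|^2=|\partial_e|u||^2+|\operatorname{Im}(\bar u\partial_eu)|^2/|u|^2,$$
and likewise for $v$. Cauchy–Schwarz therefore gives
$$\|e\cdot\mathbf p\|_1^2\le\big(\|u\|_2^2+\tfrac1{2\kappa}\|v\|_2^2\big)D_e\le\sigma^{-1}MD_e,\qquad\|e\cdot\mathbf j\|_1^2\le\bar\sigma MD_e.\tag{3.2}$$
If $N(f)<0$, then $\alpha(f^\sharp)\le\alpha(f)$, so
$$\alpha(f)^4M(L_e-D_e)\ge W(f^\sharp)^2\ge\Theta_0.\tag{3.3}$$
Taking $\alpha=1$ and using (3.2) gives the lower bound in (1.3).

Now let $f$ be admissible in (1.2) for $q$. The boost $(e^{i\xi x_1}u,e^{2i\xi x_1}v)$ with $\xi=s/M$ preserves $M$ and $K_e$, and adds $s$ to $P_e$. Computing its $L_e$ gives
$$\Theta(q+s)\le M(f)E(f)+2s\int e\cdot\mathbf j+\bar\sigma s^2.\tag{3.4}$$
By (2.1) and continuity in $e$, a rotation of $Q$ has $K_e=0$. It is real, so (3.4) gives the upper bound. ∎

**Lemma 7 (monotonicity).** If $N(f)<0$ and $0\le p<\pi(f)$, then $\theta(p)<W(f)$. In particular, $\theta$ is nondecreasing on $[0,\infty)$.

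*Proof.* Rescale so that $M=L_e=L_e^\perp/4$ at $f$. Write
$$M+L=\|u\|_{H^1}^2+\|v\|_Y^2,\qquad\|v\|_Y^2=\|v\|_2^2+\tfrac\kappa2\|\nabla v\|_2^2.$$
The arithmetic–geometric mean inequality gives $W^2\le4^46^{-6}(M+L)^6/N^4$ on $\{N<0\}$, with equality at $f$. We construct a path from $f$ to a point with $P=0$, along which $M+L$ is constant and $-N$ strictly increases. The lemma then follows from (3.1) and the intermediate value theorem for $\pi$.

Let $G=(1-\frac\kappa2\Delta)^{-1}$, so that $N=\operatorname{Re}\langle v,G(u^2)\rangle_Y$. Put $r=\|v\|_Y$. First move $v$ along the shorter great-circle arc of the sphere of radius $r$ in $Y$ to
$$v_u=-r\,G(u^2)/\|G(u^2)\|_Y.$$
Unless $v=v_u$ already, this strictly increases $-N$. Its final value is $r\|G(u^2)\|_Y$.

Next write $u=e^{i\vartheta}(a+ib)$ with $a,b$ real and $\|a\|_{H^1}=\|b\|_{H^1}$. This is possible because a quarter turn of the phase interchanges the two norms. If $a=\pm b$, then $u$ and $v_u$ are constant multiples of real functions, so $P=0$ and we stop. Otherwise put
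$$u_s=e^{i\vartheta}\big(\sqrt{1+s}\,a+i\sqrt{1-s}\,b\big),\qquad |s|\le1.$$
The norm $\|u_s\|_{H^1}$ is constant. With $B(g,h)=\int gGh$ and $B[g]=B(g,g)$,
$$\|G(u_s^2)\|_Y^2=B[a^2-b^2+s(a^2+b^2)]+(1-s^2)B[2ab].$$
This is a quadratic polynomial in $s$ with leading coefficient $B((a-b)^2,(a+b)^2)$. That coefficient is positive because $G$ has a positive kernel. So the polynomial strictly increases as $s$ moves from $0$ to at least one of the endpoints $\pm1$. Follow $(u_s,v_{u_s})$ to that endpoint. There both components are constant multiples of real functions, so $P=0$. ∎

**Wave packets.** Fix a real $0\neq\zeta\in C_c^\infty$. Let $h=(Ae^{i\xi\cdot x}\zeta,0)$ if $\sigma=1$, and $h=(0,Ae^{i\xi\cdot x}\zeta)$ otherwise. Then $N(h)=0$, and $ML/|P|^2\to\sigma$ as $|\xi|\to\infty$. So we can prescribe $P(h)\ne0$ and make $ML$ arbitrarily close to $\sigma|P|^2$. By scaling we can also prescribe either $L/M$ or $L_e/M$.

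**Lemma 8.** $\theta$ is $\sqrt\sigma$-Lipschitz.

*Proof.* Let $p\ge0$ and $0<s<s'$, and let $f$ be admissible in (1.2) for $p$. Choose a packet $h$ with $P(h)=s'e$, with $\sqrt{ML_e}(h)\le\sqrt\sigma s'+\epsilon$, and with the same ratio $L_e/M$ as $f$.

As $\lambda\to0$ we have $h^\lambda\rightharpoonup0$, $L_e^\perp(h^\lambda)\to0$ and $\|h^\lambda\|_3\to0$. Hence
$$\pi(f+h^\lambda)\to p+s',\qquad W(f+h^\lambda)\to W(f)+\sqrt{ML_e}(h).$$
Lemma 7 gives $\theta(p+s)\le W(f)+\sqrt\sigma s'+\epsilon$. Thus $0\le\theta(p+s)-\theta(p)\le\sqrt\sigma s$, and evenness finishes the proof. ∎

Define the closed convex cone
$$\mathcal C=\{(m,p,\ell):m\ge0,\ \ell\ge0,\ \sigma p^2\le m\ell\}.$$
Define the *gap* $\gamma(m,p,\ell)=\Theta(p)/m-\ell$, with $\gamma=+\infty$ at $m=0$. It is continuous from $\{m\geq0\}$ to $(-\infty,\infty]$. We have
$$\gamma(z+z')\le\gamma(z)\quad\text{for }z'\in\mathcal C,\quad\text{strictly if }z'\in\operatorname{int}\mathcal C.\tag{3.5}$$
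Indeed, this is clear if $m=0$. For $m>0$, Lemma 8 and Cauchy–Schwarz give
$$\theta(p+p')\le\theta(p)+\sqrt{m'\ell'}\le\sqrt{m+m'}\,\sqrt{\Theta(p)/m+\ell'},$$
and the first inequality is strict for interior $z'$.

Put $I_e=(M,P_e,E)$ and $J_e=(M,P_e,L_e)$. For $f\neq0$ we have $D_e<L_e$, so (3.2) shows that $J_e(f)\in\operatorname{int}\mathcal C$.

**Lemma 9 (coercivity).** Suppose $f\ne0$ and $\gamma(J_e(f))>0$, that is, $y:=ML_e/\Theta(P_e)<1$. Then
$$K_e\ge(1-y^{1/4})L_e^\perp>0.$$

*Proof.* We may assume $N<0$. If $\alpha\le1$, then Lemma 8, (3.1) and (3.2) give
$$\theta(P_e)\le\theta(\alpha^2P_e)+(1-\alpha^2)\sqrt\sigma|P_e|\le\sqrt{ML_e},$$
contradicting $y<1$. So $\alpha>1$, and $\alpha^2\sqrt{ML_e}\ge\theta(\alpha^2P_e)\ge\theta(P_e)$. Thus $\alpha^{-1}\le y^{1/4}$. Finally, $K_e=(1-\alpha^{-1})L_e^\perp$. ∎

For $\delta>0$ define
$$\mathcal G^\pm_\delta=\{f\ne0:\ \gamma(I_e(f))\ge\delta\text{ and }\pm K_e(f)>0\text{ for some unit vector }e\}.$$
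By (1.2), $K_e\ne0$ whenever $f\neq0$ and $\gamma(I_e(f))>0$. Hence these sets are invariant under the flow.

*The direction $e$ in this definition can always be taken adapted.* If $P=0$, every direction is adapted. Otherwise rotate $e$ to one of $\pm P/|P|$ with $|P_e|$ nondecreasing. By Lemma 7 the gap does not decrease, so $K_e$ keeps its sign. Replacing $e$ by $-e$ changes neither quantity.

On $\mathcal G_\delta^+$ we have $0<L_e<E$ and $y\le E/(E+\delta)$. On $\mathcal G^-_\delta$, Lemma 9 forces $L_e\ge\Theta(P_e)/M$. Consequently,
$$K_e\ge c(A,\delta)L_e^\perp,\qquad L\le C(A,\delta)E\qquad\text{on }\mathcal G_\delta^+\cap\{E\le A\},\tag{3.6}$$
$$K_e\le-\delta\qquad\text{on }\mathcal G^-_\delta.\tag{3.7}$$
In particular, solutions in $\mathcal G^+_\delta$ are global and bounded in $\mathcal H$.

## 4. Rigidity

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. For $0\neq f\in L^2$, the function
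$$y\mapsto\int(\langle x-y\rangle-\langle x\rangle)\rho(x)\,dx$$
has positive definite Hessian and tends to infinity as $|y|\to\infty$. Its unique minimiser $X(f)$ commutes with translations. By the implicit function theorem, it is continuous in $f\in L^2$.

Suppose $w\ne0$ has a forward orbit that is compact in $L^2$ or in $\mathcal H$, and put $X(t)=X(w(t))$. Then $\{w(t,\cdot+X(t))\}_{t\ge0}$ is precompact in the same space, so the Hessians at $X(t)$ are uniformly positive. Differentiate
$$\int\frac{x-X(t)}{\langle x-X(t)\rangle}\rho(t,x)\,dx=0$$
using $\partial_t\rho=-2\operatorname{div}\mathbf j$. This shows that $X\in C^1$ and
$$|\dot X(t)|\le C\|\mathbf j(t)\|_1.\tag{4.1}$$

**Lemma 10.** Let $w\neq0$ be bounded in $\mathcal H$ on $[0,\infty)$, with forward orbit compact in $L^2$. Let $\Pi$ be an orthogonal projection with $\Pi P=0$. Then $\sup_{t\ge0}\mathcal V_{\Pi x}(w(t))\ge0$. If the orbit is compact in $\mathcal H$, then also $\inf_{t\ge0}\mathcal V_{\Pi x}(w(t))\le0$.

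*Proof.* Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $a(x)=\chi(|\Pi x|/R)\Pi x$. The matrix $Da$ is symmetric and uniformly bounded. It satisfies $Da\le\Pi$, with equality for $|x|\le R$.

The function $V(t)=\int a(x-X(t))\cdot\mathbf p$ is bounded by $CR$, and
$$\dot V=\mathcal V_{a(\cdot-X)}(w)-\int\big(Da(x-X)\dot X\big)\cdot\mathbf p.$$
The velocity $\dot X$ is bounded by (4.1), and $\Pi\dot X\cdot P=0$. So the last integral is $O(\|w\|_{L^2(|x-X|\ge R)})$.

The $L^2$ tails tend to zero uniformly in $t$ as $R\to\infty$. By interpolation, so do the $L^3$ tails. Using $Da\le\Pi$ in the gradient terms, we obtain
$$\dot V\le\mathcal V_{\Pi x}(w)+o_R(1)$$
uniformly in $t$. If the orbit is compact in $\mathcal H$, the gradient tails also vanish, and $\dot V=\mathcal V_{\Pi x}(w)+o_R(1)$. If either conclusion failed, $V$ would be unbounded for a large fixed $R$. ∎

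## 5. Proof of Theorem 1

### Part (a)

Fix $\delta>0$.

**Step 1: splitting.** Let $f_n\in\mathcal G_\delta^+$ with $f_n\rightharpoonup\psi\ne0$, and put $r_n=f_n-\psi$. We claim that $\psi\in\mathcal G_\delta^+$ and that, along a subsequence, $r_n\in\mathcal G^+_\delta\cup\{0\}$.

Pass to a subsequence along which the directions $e_n$ converge to some $e$ and all the functionals converge. Since $L_{e_n}(f_n)<E(f_n)$, the point
$$\lim J_e(f_n)=J_e(\psi)+\lim J_e(r_n)$$
has gap at least $\delta$. The first summand is in $\operatorname{int}\mathcal C$ and the second is in $\mathcal C$. By (3.5), $\gamma(J_e(\psi))\ge\delta$, and $\gamma(J_e(r_n))>\delta$ for large $n$.

Lemma 9 gives $K_e(\psi)>0$, and $K_e(r_n)>0$ unless $r_n=0$. Hence $I_e(\psi)\in\operatorname{int}\mathcal C$ and $I_e(r_n)\in\mathcal C$. Repeating the argument with $I_e$ in place of $J_e$ proves the claim.

**Step 2: a minimal solution.** Let $\Lambda(A)$ be the supremum of $\|w\|_{S(\mathbb R)}$ over data in $\mathcal G_\delta^+\cup\{0\}$ with $M+E\le A$. By Lemma 5(a), it suffices to show that $\Lambda$ is always finite. Suppose instead that
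$$A_*=\sup\{A\ge0:\Lambda(A)<\infty\}<\infty.$$
Call $f_n\in\mathcal G^+_\delta$ a *critical sequence* if $\limsup(M+E)(f_n)\le A_*$ and $\|w_n\|_{S(\mathbb R)}\to\infty$, where infinite norms are allowed. Such sequences exist, and their solutions are uniformly bounded in $\mathcal H$ by (3.6).

*If a critical sequence converges weakly to $\psi\ne0$, it converges strongly.* Otherwise, by Step 1, (F1) and (3.6), both $\psi$ and $r_n$ have $M+E\le A_*-c$ along a subsequence, for some $c>0$. Their solutions are then bounded in $S(\mathbb R)$, and Lemma 5(d) gives a contradiction.

By Lemma 5(b) and (F2), we can translate a critical sequence in time and space so that a subsequence has a nonzero weak limit $\psi$. The convergence is strong, $\psi\in\mathcal G_\delta^+$, and $(M+E)(\psi)\le A_*$. By Lemma 5(d), its solution $\Psi$ has infinite $S$ norm. After time reversal we may assume the norm is infinite on $[0,\infty)$.

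**Step 3: contradiction.** Every sequence $\Psi(t_n,\cdot+x_n)$ is critical. By Lemma 6, the forward orbit is compact in $\mathcal H$. For adapted $e$, compactness and conservation of mass give $\inf_{t\ge0}L_e^\perp(\Psi(t))>0$. Then (3.6) gives $\inf_{t\ge0}K_e(\Psi(t))>0$. This contradicts Lemma 10 with $\Pi$ the projection onto $e^\perp$. ∎

### Part (b)

By time reversal it suffices to consider positive times. Suppose a solution in $\mathcal G_\delta^-$ exists on $[0,\infty)$ and is bounded there by $B$ in $\mathcal H$. Decrease $\delta$ so that $\delta\le\Theta_0/B^2$. Let $\mathcal A$ be the set of all data in $\mathcal G_\delta^-$ whose solutions obey this bound on $[0,\infty)$. It is nonempty and forward invariant.

*Claim: every sequence $f_n\in\mathcal A$ has a subsequence of translates converging weakly to an element of $\mathcal A$.*

Pass to a subsequence along which the directions converge to $e$ and the functionals converge, and apply (F3). The remainders satisfy $(M,P_e,L)(r_n^J)\in\mathcal C$, and $N(r_n^J)$ vanishes in the double limit. With (3.7), this gives
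$$\lim I_e(f_n)-\sum_jI_e(\psi^j)\in\mathcal C,\qquad\sum_jK_e(\psi^j)\le-\delta.$$
There are two cases.

- Some $I_e(\psi^j)$ is not in $\mathcal C$. That profile has $ME<\sigma P_e^2\le ML_e$, so $K_e(\psi^j)<0$. By (1.3), its gap is at least $\Theta_0/B^2\ge\delta$.
- All $I_e(\psi^j)$ are in $\mathcal C$. Choose $j$ with $K_e(\psi^j)<0$. By (3.5), $\gamma(I_e(\psi^j))\ge\gamma(\lim I_e(f_n))\ge\delta$.

In both cases $\psi^j\in\mathcal G_\delta^-$, and Lemma 5(c) gives $\psi^j\in\mathcal A$. This proves the claim.

By the claim, $M$ attains its minimum on $\mathcal A$. Let $\Psi$ be the solution starting at a minimiser, and apply the claim to any sequence $\Psi(t_n)$ with $t_n\geq0$. The weak limit cannot have smaller mass, so the convergence is strong in $L^2$. Thus the forward orbit is compact in $L^2$. For adapted $e$, Lemma 10 now contradicts (3.7). ∎

## 6. Proofs of Theorem 2 and Corollary 3

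By conjugation we may assume $p\ge0$.

**Step 1: minimisers.** We show that there are $q\in[0,p]$ and a minimiser $\Phi$ for $\Theta(q)$ such that
$$\theta(p)=\theta(q)+\sqrt\sigma(p-q).\tag{6.1}$$
Take a minimising sequence for $\Theta(p)$. By dilation in $x_1$ and transverse scaling, arrange $M=L_e^\perp=-N=1$. By (F2), we may assume $f_n\rightharpoonup f\ne0$.

The point $z=\lim J_e(f_n)=(1,p,\Theta(p))$ has gap zero. By (F1) and the strict form of (3.5), $\gamma(J_e(f_n-f))>0$ for large $n$. So $K_e(f_n-f)\ge0$ by Lemma 9, and hence $K_e(f)\le0$.

Put $\Phi=\alpha(f)f$ and $q=P_e(\Phi)$. Since $\alpha(f)\le1$, we have $z-J_e(\Phi)\in\mathcal C$. Cauchy–Schwarz and Lemma 8 give
$$\theta(p)\ge\sqrt{ML_e}(\Phi)+\sqrt\sigma|p-q|\ge\theta(q)+\sqrt\sigma|p-q|\ge\theta(p).$$
So equality holds throughout. Lemmas 7 and 8 also give $\theta(p)-\theta(q)\le\sqrt\sigma(p-|q|)_+$, which forces $0\le q\le p$.

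**Step 2: the rest of (a).** Let $0\le p'<p$. If $p'<q$, Lemma 7 gives $\theta(p')<\theta(q)\le\theta(p)$. If $p'\ge q$, Lemma 8 and (6.1) give $\theta(p')<\theta(p)$. So $\theta$ is strictly increasing.

Now let $\kappa\ne1/2$ and $p>0$. If $q=p$, both components of $\Phi$ are nonzero, so (3.2) gives $\sigma p^2<MD_e$. Then (3.3) gives $\Theta(p)>\Theta_0+\sigma p^2$. If $q<p$, the same conclusion follows from
$$\theta(p)\ge\sqrt{\Theta_0+\sigma q^2}+\sqrt\sigma(p-q)>\sqrt{\Theta_0+\sigma p^2}.$$

To find $\beta$, take any $f$ admissible for $p$. Dilate $x_1$ so that $L_e=\sigma M$, and put
$$T=L_e-2\sigma P_e+\sigma M=2\sqrt\sigma\big(\sqrt{ML_e}-\sqrt\sigma p\big)>0.$$
Scale transversally so that $L_e^\perp=T$. The quadratic form $T$ has symbols $\xi_1^2-2\sigma\xi_1+\sigma$ on $u$ and $\frac\kappa2\xi_1^2-\sigma\xi_1+\sigma$ on $v$.

If $\kappa>1/2$, the first is $(\xi_1-1)^2$ and the second is comparable to $1+\xi_1^2$. Sobolev's inequality for $e^{-ix_1}u$ and $v$ gives
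$$|N|\le\|u\|_{10/3}^2\|v\|_{5/2}\lesssim T^{3/2}.$$
If $\kappa<1/2$, the first is comparable to $1+\xi_1^2$ and the second is $\frac\kappa2(\xi_1-2)^2$. In the same way,
$$|N|\le\|u\|_{20/7}^2\|v\|_{10/3}\lesssim T^{3/2}.$$
Since $|N|=T$, we get $T\ge c(\kappa)>0$, as required.

**Step 3: part (b).** We have $W\ge\theta(\pi)$ on $\{N<0\}$, with equality at $\Phi$. By Lemma 8,
$$W(\Phi+th)-W(\Phi)\ge-\sqrt\sigma\,|\pi(\Phi+th)-q|$$
for all $h\in\mathcal H$ and small $t$ of either sign. Hence $|W'h|\le\sqrt\sigma|\pi'h|$ at $\Phi$, and so $W'=k\pi'$ with $|k|\le\sqrt\sigma$. Since $\alpha=1$ and $\alpha'=K_e'/L_e^\perp$ at $\Phi$, this reads
$$L_e'+\mu K_e'+\omega M'-cP_e'=0,$$
where
$$\omega=\frac{L_e}M,\qquad c=\frac{2kL_e}{\theta(q)},\qquad\mu=\frac{4L_e}{L_e^\perp}\Big(1-\frac{kq}{\theta(q)}\Big).$$
By (1.3), $\mu>0$. Replace $\Phi$ by $\Phi^\lambda$ with $\lambda^2=\mu$. It is still a minimiser, and it now solves $E'+\omega M'-cP_e'=0$. This is the equation for a travelling wave with frequency $\omega$ and velocity $ce$.

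Every travelling wave is bounded in $\mathcal H$ and has infinite $S$ norm. By Theorem 1 it satisfies $ME\ge\Theta(|P|)$. With Lemma 8, this shows that each expression in the minimum in (b) is at least $\theta(p)$. For our $\Phi$, strict monotonicity gives $|P(\Phi)|\le q$, hence $P(\Phi)=qe$. By (6.1), $\Phi$ attains the minimum.

Suppose $q<p$. Then (6.1) and Lemma 8 give $\theta(q+s)=\theta(q)+\sqrt\sigma s$ for $0\le s\le p-q$. Let $s\downarrow0$ in (3.4) and use (3.2) and (3.3):
$$\sigma\Theta(q)\le\Big(\int e\cdot\mathbf j\Big)^2\le\bar\sigma(\Theta(q)-\Theta_0).$$
By (1.3), it follows that
$$\sigma\Theta_0\le(\bar\sigma-\sigma)(\Theta(q)-\Theta_0)\le\bar\sigma|2\kappa-1|q^2.$$
This is impossible under the condition in (b). So $q=p$ in that range.

**Step 4: part (c).** Since $K_e(s\Phi)>0$ for $0<s<1$, there are $g_n\in C_c^\infty$ with $g_n\to\Phi$ in $\mathcal H$ and $K_e(g_n)>0$. Choose packets $h_n$ with
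$$P(h_n)=pe-P(g_n),\qquad\sqrt{ML}(h_n)=\sqrt\sigma|P(h_n)|+o(1),\qquad\frac{L(h_n)}{M(h_n)}=\frac{E(g_n)}{M(g_n)}.$$
Take $h_n=0$ if $P(g_n)=pe$. Translate $h_n$ so that its support avoids $\operatorname{supp}g_n\cup\{|x|\le n\}$.

Then $f_n=g_n+h_n\rightharpoonup\Phi$, $P(f_n)=pe$ and $K_e(f_n)>0$. By (6.1), $\sqrt{ME}(f_n)\to\theta(p)$. If the $S$ norms were bounded along a subsequence, Lemma 5(a),(c) and Fatou's lemma would give the travelling wave a finite $S$ norm. So they tend to infinity. Finally, rescale to $M=1$. ∎

**Proof of Corollary 3.** Let $f\neq0$ and let $e$ be adapted. By Theorem 2(a), $ME<\Theta(|P|)$. It remains to exclude $K_e<0$.

In that case $\alpha<1$. Put $\ell=ML_e-\sigma|P|^2$. By (3.2) and (3.3), $\alpha^4\ell\ge\Theta_0$, so $\ell>\Theta_0$. The second hypothesis then gives $ML_e^\perp\le4\Theta_0$. Therefore
$$ME-\sigma|P|^2=\ell-(\alpha^{-1}-1)ML_e^\perp\ge\ell-4\Theta_0\big((\ell/\Theta_0)^{1/4}-1\big)>\Theta_0,$$
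which contradicts the first hypothesis. ∎

## 7. Proof of Theorem 4

We have $M=E=m_0$, and $L\le5m_0$ by (2.1). If $P\neq0$, Corollary 3 gives case 1.

**Step 1: estimates from the deficit.** By (2.2),
$$\mathcal D:=N+4\Theta_0^{-1/4}M^{1/4}(L/5)^{5/4}\ge0\quad\text{on }\mathcal H.$$
Let $f$ have $M=E=m_0$ and $K\ge0$, and put $y=L/(5m_0)=1-4K/(5m_0)$. By (2.2), $E\le\frac95L$, so $y\in[\frac19,1]$. At $f$,
$$\mathcal D=m_0(1-5y+4y^{5/4})\le CK^2,\qquad\mathcal D'=N'+y^{1/4}L'+y^{5/4}M'.$$
The second derivative of $\mathcal D$ is bounded on a ball of fixed radius about $f$. Taylor's formula with step $cK$, together with $\mathcal D\ge0$, gives $\|\mathcal D'\|_{H^{-1}}\le CK$. Hence
$$\|E'+M'\|_{H^{-1}}\le CK.\tag{7.1}$$
Also $0\le\mathcal D(f^\sharp)\le\mathcal D(f)-c(L(f)-L(f^\sharp))$. By (3.2),
$$\|\mathbf p\|_1+\|\mathbf j\|_1\le CK.\tag{7.2}$$

For $R\ge1$ and $x_0\in\mathbb R^5$ put
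$$a=\chi(|x-x_0|/R)(x-x_0),\qquad\tau=\int_{|x-x_0|\ge R}(|\nabla f|^2+|f|^2+|f|^3).$$
We claim that there is $\tau_0>0$, independent of $f,R,x_0$, such that
$$K(f)>0,\quad\tau\le\tau_0\quad\Longrightarrow\quad\mathcal V_a(f)\ge K(f).\tag{7.3}$$

To prove this, take $x_0=0$. Let $\varphi_s$ be the flow of $b=x-a$, and put
$$f_s=(\det D\varphi_s)^{1/2}f\circ\varphi_s,\qquad|s|\le1.$$
Then $M(f_s)=m_0$. The flow is a dilate of the flow for $R=1$, which is the identity on the unit ball and equals $e^sx$ for large $|x|$.

After the change of variables $x\mapsto\varphi_s(x)$, the coefficients in $L(f_s)$ and $N(f_s)$ are therefore smooth in $s$. Their first two $s$-derivatives are bounded uniformly in $R\geq1$ and vanish for $|x|\le R$. This gives
$$|\partial_s^kL(f_s)|+|\partial_s^kN(f_s)|\le C\tau\quad(k=1,2),$$
and differentiating at $s=0$ gives $\partial_sE(f_s)|_{s=0}=\mathcal V_b(f)$.

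For small $\tau$, the nonnegative function $d(s)=\mathcal D(f_s)$ thus satisfies $|d'|+|d''|\le C\tau$ and $d(0)\le CK^2$. If $K\le\sqrt\tau$, Taylor's formula at $s=\pm K/\sqrt\tau$ gives $|d'(0)|\le C\sqrt\tau K$. If $K>\sqrt\tau$, the same bound follows from $|d'(0)|\le C\tau$. Finally,
$$\mathcal V_b-d'(0)=(1-y^{1/4})\,\partial_sL(f_s)|_{s=0}=O(\tau K).$$
Since $\mathcal V_a=2K-\mathcal V_b$, this proves (7.3).

If $K(w(t))=0$ at some time, then $w(t)$ is a ground state, and (7.1) and uniqueness give case 2. Otherwise $K>0$ and $L<5m_0$ at all times, so $w$ is global.

**Step 2: compactness.** The set $\mathcal K=\{M\le m_0,\ E\le m_0,\ K\ge0\}$ is bounded by (2.1). It is also invariant. On $M=E=m_0$ this was just shown. For nonzero data with $ME<\Theta_0$, no $K_e$ can vanish at any time, so by (2.1) and continuity all $K_e$ are positive.

Suppose $f_n\in\mathcal K$, $\|w_n\|_{S(\mathbb R)}\to\infty$ and $f_n\rightharpoonup\psi\ne0$. We claim that $f_n\to\psi$ strongly.

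For large $n$, both $\psi$ and $r_n=f_n-\psi$ have $M\le m_0$ and $L\le5m_0$. By (2.2), both have $K\ge0$ and $E\ge L/5$. If $r_n\not\to0$, then along a subsequence both have $M+E\le2m_0-c$, and hence $ME\le\Theta_0-c'$. By (2.1) they lie in a fixed $\mathcal G^+_\delta$. Theorem 1(a) and Lemma 5(d) then give a contradiction.

**Step 3: convergence.** Suppose $K>0$ and $w$ does not scatter forward. Then $P=0$. By Step 2 and Lemma 6, the forward orbit is compact in $\mathcal H$. Write $K(t)=K(w(t))$. Lemma 10 with $\Pi=\mathrm{Id}$ gives $t_n\to\infty$ with $K(t_n)\to0$. By (4.1) and (7.2), $|\dot X|\le CK$.

For $0\le s<t$, take $x_0=X(s)$ and $R=R_0+C\int_s^tK$, with $R_0$ large and fixed. By compactness, (7.3) applies throughout $[s,t]$. By (7.2), $|\int a\cdot\mathbf p|\le CRK$. Integrating the virial identity gives
$$\int_s^tK\le C\Big(1+\int_s^tK\Big)\big(K(s)+K(t)\big).\tag{7.4}$$
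Taking $s$ and $t$ far out in the sequence $t_n$ shows that $\int_0^\infty K<\infty$. Letting $t=t_n\to\infty$ then gives $\int_s^\infty K\le CK(s)$ for all $s\geq0$. Hence
$$\int_s^\infty K\le Ce^{-cs}.$$

Put $z(t)=(e^{-it}u(t),e^{-2it}v(t))$. By the equation and (7.1), $\|\partial_tz\|_{H^{-1}}\le CK$. So $z(t)$ converges exponentially in $H^{-1}$ to some $\Phi$. Since $X$ is bounded, compactness gives convergence in $\mathcal H$. Thus $M(\Phi)=E(\Phi)=m_0$ and $K(\Phi)=0$, so $\Phi$ is a ground state.

By interpolation, the convergence is exponential in $L^2\cap L^3$. Using $E(z)=E(\Phi)$ and $L'(\Phi)=-N'(\Phi)-M'(\Phi)$, we obtain
$$L(z-\Phi)=N(\Phi)-N(z)+(N'(\Phi)+M'(\Phi))(z-\Phi)\le C\|z-\Phi\|_{L^2\cap L^3}.$$
So the convergence is exponential in $\mathcal H$.

If $w$ also failed to scatter backward, the whole orbit would be compact and (7.4) would hold for all $s<t$. Moreover, $K$ would be integrable on $\mathbb R$ and would tend to zero at both ends. Letting $s\to-\infty$ and $t\to\infty$ would give $K\equiv0$, a contradiction. So case 3 holds. Failure of backward scattering is handled by time reversal.

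**Step 4: case 3 occurs.** The solutions $w_n$ with data $(1-1/n)Q$ lie in $\mathcal K$ and scatter by Theorem 1. Their $S$ norms tend to infinity by continuous dependence. Since $N(w_n(0))\to-4m_0$ and $N(w_n(t))\to0$ as $t\to\infty$, for large $n$ there are times $t_n$ with $N(w_n(t_n))=-m_0$.

By (F2) and Step 2, a subsequence of translates of $w_n(t_n)$ converges strongly. The limit has $M=E=m_0$ and $K=\frac34m_0>0$. By Lemma 5(d), its solution has infinite $S$ norm. A solution that scatters in both directions has $\|w(t)\|_3\to0$ as $|t|\to\infty$, and hence finite $S$ norm by Lemma 5(b). So this solution is in neither case 1 nor case 2, and it is in case 3. ∎
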